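\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[british]{babel}
\usepackage{amsmath,amsthm,amssymb,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\kd}{\dot\kappa}
\DeclareMathOperator{\supp}{supp}

\title{Decomposing integer vectors into circuits with small denominators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every integer vector in a rational subspace of dimension~$d$ and lcm-circuit imbalance~$\kd$ is a conformal sum of at most~$d$ elementary vectors with common denominator~$\kd^{\lceil\log_2 d\rceil}$. This replaces the exponent~$d-1$ of the greedy decomposition by a logarithmic one.

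Ekbatani, Natura and V\'egh conjectured that the exponent can be taken to be~$1$. We show that this fails by a polynomial factor in dimension~$7$, but becomes true once negative coefficients are allowed. We do not know whether some constant exponent suffices.
\end{abstract}

\maketitle

\section{Introduction}

How fractional must the pieces be when an integer solution of~$Ax=0$ is split into solutions of minimal support? For the incidence matrix of a directed graph no fractions are needed, as every integer circulation is a sum of cycles that follow its direction.

In general, a non-zero vector of a subspace~$W\subseteq\R^n$ is \emph{elementary} if its support is minimal among the non-zero vectors of~$W$. A vector~$y$ \emph{conforms} to~$z$ if~$y_iz_i>0$ whenever~$y_i\neq0$. Over the reals, the decomposition of circulations extends to all subspaces:

\begin{theorem}[\cite{Ful,Roc}]\label{thm:real}
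Every vector~$z$ of a subspace~$W\subseteq\R^n$ is a sum of elementary vectors of~$W$ that conform to~$z$.
\end{theorem}

\noindent Now let~$W$ be rational. A \emph{circuit} of~$W$ is an integral elementary vector whose entries have greatest common divisor~$1$. We say that~$z\in W$ \emph{decomposes with denominator~$k$} if~$kz$ is a non-negative integer combination of circuits conforming to~$z$. Equivalently, the summands in Theorem~\ref{thm:real} can be chosen \emph{$1/k$-integral}, that is, with all entries in~$\frac1k\Z$. For bidirected graphs, Chen, Wang and Zaslavsky showed that halves are enough:

\begin{theorem}[\cite{CWZ}]\label{thm:signed}
Every integer vector in the kernel of the incidence matrix of a bidirected graph decomposes with denominator~$2$.
\end{theorem}

The \emph{lcm-circuit imbalance}~$\kd=\kd(W)$ is the least common multiple of the non-zero entries of all circuits of~$W$. It equals~$1$ for directed graphs and is at most~$2$ for bidirected graphs. It was introduced by Ekbatani, Natura and V\'egh~\cite{ENV}, building on work of Lee~\cite{Lee} and of Appa and Kotnyek~\cite{AK}. They proved that~$\kd$ is the least common denominator of the vertices of all polyhedra~$(W+y)\cap\R^n_{\geq0}$ with~$y\in\Z^n$, and they proposed that it controls decompositions as well.

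\begin{conjecture}[{\cite[Conjecture~10.1.1]{ENV}}]\label{conj}
Every integer vector in a rational subspace~$W\subseteq\R^n$ decomposes with denominator~$\kd(W)$, using at most~$n$ circuits.
\end{conjecture}

\noindent They verified this for vectors with a maximal conformal decomposition into at most three terms. For arbitrary vectors one can repeatedly subtract the largest admissible multiple of a conforming circuit. Each step may cost a factor of~$\kd$, so this gives the denominator~$\kd^{\,d-1}$, where~$d=\dim W$. We know of no better general bound in the literature.

We study which denominators always suffice, both for non-negative combinations of conforming circuits and for combinations with arbitrary signs. The outcome is as follows.

\begin{center}
\begin{tabular}{c|c|c}
\textbf{denominator} & \textbf{non-negative coefficients} & \textbf{arbitrary signs}\\ \hline
$\kd^{\lceil\log_2d\rceil}$ & \textit{yes}, Theorem~\ref{thm:upper} & \textit{yes}\\ \hline
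$\kd$ & \textit{no}, Theorem~\ref{thm:lower} & \textit{yes}, Theorem~\ref{thm:lattice}\\ \hline
$m\kd$ with $m\leq\kd^{1/11}/22$ & \textit{no}, Theorem~\ref{thm:lower} & \textit{yes}
\end{tabular}
\end{center}

\noindent Thus Conjecture~\ref{conj} holds up to a logarithmic factor in the exponent, and for fixed~$\kd$ the denominators are polynomial rather than exponential in the dimension. On the other hand, the conjecture is false, and neither a constant factor nor a factor~$\kd^{o(1)}$ repairs it. Two questions are left open: whether the exponent has to grow with~$d$, and whether Conjecture~\ref{conj} holds for~$\kd=2$.

The upper bound comes from the polytope of all vectors of~$W$ between~$0$ and~$z$. We find a vertex of it that splits~$z$ into two vectors of half the dimension. The lower bound starts from a cone over a hexagon and adds equations that forbid fractional coefficients, using different coordinates for different primes. The result for arbitrary signs is a $p$-adic induction. It shows that every counterexample to Conjecture~\ref{conj}, without the bound on the number of terms, must rely on signs and not on a congruence alone.

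As an application we consider the $k$-regular matrices of Appa and Kotnyek~\cite{AK}. We obtain short circuit walks whose points have polynomially bounded denominators (Corollary~\ref{cor:walk}).

\medskip

Section~\ref{sec:proofs} contains the statements and proofs of the three theorems, and Section~\ref{sec:app} contains the application. Our polyhedral terminology is that of~\cite{Sch}. We write~$\nu_p$ for the $p$-adic valuation and call a rational number~$r$ \emph{$p$-integral} if~$\nu_p(r)\geq0$.

\section{Proofs of the main results}\label{sec:proofs}

For~$z\in W$ let
\[
W(z):=\{x\in W:\supp x\subseteq\supp z\}\qquad\text{and}\qquad \dim z:=\dim W(z).
\]
So~$z$ is elementary if and only if~$\dim z=1$. Every circuit of~$W(z)$ is a circuit of~$W$, whence~$\kd(W(z))$ divides~$\kd(W)$. Changing the sign of a coordinate does not affect~$\kd$. When decomposing a given vector~$z$, we may therefore delete the coordinates outside its support and assume that all entries of~$z$ are positive.

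\subsection{The upper bound}

\begin{theorem}\label{thm:upper}
Let~$W$ be a rational subspace, let~$z\in W$ be a non-zero integer vector and let~$d:=\dim z\leq\dim W$. Then~$z$ decomposes with denominator~$\kd(W)^{\lceil\log_2d\rceil}$, using at most~$d$ circuits. Given~$z$ and an integer matrix with kernel~$W$, the summands of such a decomposition can be computed in polynomial time.
\end{theorem}

The proof rests on the following way of splitting a vector. Its last part is the argument for vertices of polyhedra from~\cite[Section~3]{ENV}.

\begin{lemma}\label{lem:split}
Let~$z\in W$ be rational with~$d:=\dim z\geq2$, and let~$h$ be an integer with~$1\leq h<d$. In polynomial time one can find non-zero~$u,v\in W$ conforming to~$z$ such that
\[
z=u+v,\qquad \dim u\leq d-h,\qquad \dim v\leq h.
\]
If~$z$ is $1/k$-integral, then~$u$ and~$v$ are $1/(k\kd)$-integral.
\end{lemma}

\begin{proof}
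We assume that all entries of~$z$ are positive, so that~$\dim W=d$. The polytope
\[
P:=\{x\in W:0\leq x\leq z\}
\]
has dimension~$d$, and~$0$ and~$z$ are among its vertices. For a set~$I$ of coordinates, let~$\rho(I)$ be the rank of the linear forms~$x_i$, $i\in I$, on~$W$. For~$x\in P$ set
\[
L(x):=\{i:x_i=0\}\qquad\text{and}\qquad U(x):=\{i:x_i=z_i\}.
\]
Then~$\dim x=d-\rho(L(x))$ and~$\dim(z-x)=d-\rho(U(x))$. Call a vertex~$x$ of~$P$ \emph{low} if~$\rho(L(x))\geq h$, and \emph{high} otherwise. The vertex~$0$ is low and the vertex~$z$ is high.

We first find an edge of~$P$ that joins a low vertex to a high one. Suppose that~$u$ is low and~$u'$ is high, and let~$G$ be the smallest face containing both. If~$\dim G=1$, we are done. Otherwise choose a rational plane~$\Pi$ through~$u$ and~$u'$ in the affine hull of~$G$. The midpoint of~$u$ and~$u'$ lies in the relative interior of~$G$. Hence~$G\cap\Pi$ is a polygon, and each of its edges lies in a proper face of~$G$. This polygon has at most~$2n$ vertices, including~$u$ and~$u'$.

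To each vertex of the polygon, assign a vertex of the smallest face of~$P$ containing it. In particular, $u$ and~$u'$ are assigned to themselves. The vertices assigned to the two ends of an edge of the polygon lie in a common proper face of~$G$. Following the boundary of the polygon from~$u$ to~$u'$, we thus find a low and a high vertex in a common face of smaller dimension than~$G$. Starting from~$0$ and~$z$, we reach the required edge after fewer than~$d$ rounds. Each round starts from two vertices of~$P$ and takes polynomial time.

Let~$uu'$ be this edge, with~$u$ low and~$u'$ high, and let~$w$ be its midpoint. Then~$L(w)\subseteq L(u')$ and~$U(w)\subseteq U(u)$. Since~$w$ lies in the relative interior of an edge, we have~$\rho(L(w)\cup U(w))=d-1$. It follows that
\[
\rho(U(u))\geq\rho(U(w))\geq d-1-\rho(L(w))\geq d-1-(h-1)=d-h.
\]
So~$v:=z-u$ satisfies~$\dim v\leq h$, and~$\dim u\leq d-h$ because~$u$ is low. Neither vector equals~$z$, so neither is zero.

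It remains to bound the denominators. As~$u$ is a vertex, there is a set~$I\subseteq L(u)\cup U(u)$ such that the projection of~$W$ to~$\R^I$ is bijective. For~$i\in I$ let~$w^i\in W$ be the preimage of the $i$-th unit vector. Every vector of~$W(w^i)$ vanishes on~$I\setminus\{i\}$ and hence is a multiple of~$w^i$. Thus~$w^i=g/g_i$ for a circuit~$g$, and so~$w^i$ is $1/\kd$-integral. The claim now follows from~$u=\sum_{i\in I}u_iw^i$ and~$u_i\in\{0,z_i\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We use induction on~$d$. If~$d=1$, then~$z$ is an integer multiple of a circuit. Otherwise apply Lemma~\ref{lem:split} with~$h:=\lfloor d/2\rfloor$. The vectors~$\kd u$ and~$\kd v$ are integral and have dimension at most~$\lceil d/2\rceil$. Since~$\lceil\log_2\lceil d/2\rceil\rceil=\lceil\log_2d\rceil-1$, both decompose with denominator~$\kd^{\lceil\log_2d\rceil-1}$. Together they need at most~$\dim u+\dim v\leq d$ circuits, all of which conform to~$z$.

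The algorithm splits~$u$ and~$v$ themselves, so it does not need to know~$\kd$. It applies Lemma~\ref{lem:split} fewer than~$d$ times. All vectors that occur lie between~$0$ and~$z$. By Cramer's rule, each split multiplies their common denominator by at most one subdeterminant of the given matrix, so their encoding length stays polynomial.
\end{proof}

\subsection{The lower bound}

\begin{theorem}\label{thm:lower}
There are rational subspaces~$W\subseteq\R^{14}$ of dimension~$7$ with arbitrarily large~$\kd=\kd(W)$, and integer vectors~$z\in W$, such that~$z$ does not decompose with denominator~$m\kd$ for any positive integer~$m\leq\kd^{1/11}/22$. This holds however many circuits are used. In particular, Conjecture~\ref{conj} is false.
\end{theorem}

Fix a positive integer~$q\equiv38\pmod{1260}$, and put~$a:=q^2+4q+2$ and~$b:=q^2+2q-1$. Let~$W_0\subseteq\R^6$ be the three-dimensional space defined by
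\[
x_2=x_1+qx_3-x_4,\qquad x_5=x_1-x_3+x_4,\qquad x_6=(q+3)x_1-(q+2)x_3+2x_4.
\]
It contains~$y:=(1,q,1,1,1,3)$ and the following fifteen vectors.
\[
\begin{array}{c|cccccc}
 & x_1&x_2&x_3&x_4&x_5&x_6\\ \hline
g^{12}&0&0&1&q&q-1&q-2\\
g^{23}&1&0&0&1&2&q+5\\
g^{34}&1&1&0&0&1&q+3\\
g^{45}&1&q+1&1&0&0&1\\
g^{56}&q&b&q+1&1&0&0\\
g^{16}&0&q-2&2&q+2&q&0\\ \hline
g^{13}&0&-1&0&1&1&2\\
g^{14}&0&q&1&0&-1&-(q+2)\\
g^{15}&0&q-1&1&1&0&-q\\
g^{24}&q&0&-1&0&q+1&a\\
g^{25}&q-1&0&-2&-(q+1)&0&b\\
g^{26}&-(q-2)&0&q+5&a&b&0\\
g^{35}&1&2&0&-1&0&q+1\\
g^{36}&-2&-(q+5)&0&q+3&q+1&0\\
g^{46}&q+2&a&q+3&0&-1&0
\end{array}
\]
The vector~$g^{ij}$ vanishes exactly in the coordinates~$i$ and~$j$. So any two coordinates are linearly independent on~$W_0$, and the elementary vectors of~$W_0$ are the non-zero multiples of the~$g^{ij}$. The first six rows are non-negative, and each of the other nine has entries of both signs.

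Let~$K:=\{1,3,5,6\}$. We distribute the primes over the coordinates in~$K$:
\begin{itemize}
\item $P_1$ consists of the primes~$p\geq5$ dividing~$q(q-1)$;
\item $P_3$ consists of the primes dividing~$(q+3)(q+5)$;
\item $P_5$ consists of the primes~$p\geq5$ dividing~$q+1$;
\item $P_6$ consists of all other primes.
\end{itemize}
We have~$q\equiv2\pmod{36}$ and~$q\equiv3\pmod{35}$. So~$q+3$ and~$q+5$ are coprime to~$6$, and none of~$q-1,q,q+1,q+3,q+5$ is divisible by~$5$ or~$7$. Hence all primes in~$P_1\cup P_3\cup P_5$ are at least~$11$, and the four sets are disjoint.

\begin{lemma}\label{lem:primes}
Let~$k\in K$ and~$p\in P_k$, and let~$g$ be a row of the table with~$g_k\neq0$. Then~$\nu_p(g_i)\leq\nu_p(6)$ for every~$i\neq k$ with~$g_i\neq0$.
\end{lemma}

\begin{proof}
For~$k\in\{1,3,5\}$, we list the values of~$|g_i|$ other than~$1$ and~$2$, together with their residues modulo~$p$ in each possible case.
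\[
\begin{array}{c|l|c|l}
k&\text{values of }|g_i|&q\bmod p&\text{residues}\\ \hline
1&q+1,\ q+3,\ q+5,\ a,\ b&0&1,3,5,2,-1\\
 & &1&2,4,6,7,2\\ \hline
3&q-2,\ q-1,\ q,\ q+1,\ q+2,\ a,\ b&-3&-5,-4,-3,-2,-1,-1,2\\
 & &-5&-7,-6,-5,-4,-3,7,14\\ \hline
5&q-2,\ q,\ q+2,\ q+3,\ q+5,\ a&-1&-3,-1,1,2,4,-1
\end{array}
\]
None of these residues is divisible by a prime~$p\geq11$.

For~$k=6$ the values are~$1,2,q-1,q$ and~$q+1$. No prime~$p\geq5$ in~$P_6$ divides any of them. As~$q\equiv2\pmod{36}$, none of them is divisible by~$4$ or~$9$.
\end{proof}

We now enlarge~$W_0$. Every non-zero entry of the first table divides
\[
N:=(q-2)(q-1)q(q+1)(q+2)(q+3)(q+5)\,ab\leq(q+3)^{11}.
\]
Write~$N=D_1D_3D_5D_6$, where all prime factors of~$D_k$ lie in~$P_k$, and define
\[
W:=\{(x,s,t)\in W_0\times\R^K\times\R^K: D_kt_k=x_k+s_k\text{ for all }k\in K\}.
\]
This is a subspace of~$\R^{14}$ of dimension~$7$. For~$k\in K$, let~$f^k$ be the circuit of~$W$ with~$s_k=D_k$, $t_k=1$ and all other entries zero. A \emph{lift} of~$g\in W_0$ is a vector~$(g,s,t)$ in which each pair~$(s_k,t_k)$ equals~$(-g_k,0)$ or~$(0,g_k/D_k)$.

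\begin{lemma}\label{lem:lifts}
Every elementary vector of~$W$ is a multiple of some~$f^k$ or of a lift of some~$g^{ij}$. Moreover, $N$ divides~$\kd(W)$, and~$\kd(W)$ divides~$6N$.
\end{lemma}

\begin{proof}
Let~$w=(x,s,t)$ be elementary. If~$s_kt_k\neq0$ for some~$k$, then~$\supp f^k\subseteq\supp w$, so~$w$ is a multiple of~$f^k$. Otherwise~$w$ is a lift of~$x$, and~$x\neq0$. Choose~$g^{ij}$ with support in~$\supp x$ and lift it by the same choices. The support of this lift lies in~$\supp w$, so~$w$ is a multiple of it.

The circuits~$f^k$ show that~$N$ divides~$\kd(W)$, and their entries divide~$N$. For the last claim it thus suffices to show, for every prime~$p$, that the valuations of any two non-zero entries of a lift of~$g=g^{ij}$ differ by at most~$\nu_p(6N)$.

Let~$p\in P_k$. All these valuations lie between~$0$ and~$\nu_p(N)$, except possibly that of a non-zero entry~$g_k/D_k$. If this entry is present, then its valuation~$\nu_p(g_k)-\nu_p(N)\leq0$ is the smallest one. By Lemma~\ref{lem:primes}, the largest one is at most~$\nu_p(g_k)+\nu_p(6)$.
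\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let~$z:=(y,s,t)$ with~$t_k:=1$ and~$s_k:=D_k-y_k$. This is an integer vector in~$W$, and it is non-negative because~$D_6\geq3$. Suppose that~$z$ decomposes with denominator~$m\kd(W)$. By Lemma~\ref{lem:lifts}, it is then a sum of non-negative elementary vectors that are $1/(6mN)$-integral. We show that~$m\geq(q+3)/18$.

Consider a summand that is not a multiple of an~$f^k$. Being non-negative, it has the form~$(\lambda g,0,(\lambda g_k/D_k)_{k\in K})$, where~$\lambda>0$ and~$g$ is one of the first six rows of the table. Let~$\gamma_{ij}$ be~$6m$ times the sum of the coefficients~$\lambda$ with~$g=g^{ij}$. Then~$\gamma_{ij}\geq0$ and
\begin{equation}\label{eq:sum}
6my=\gamma_{12}g^{12}+\gamma_{23}g^{23}+\gamma_{34}g^{34}+\gamma_{45}g^{45}+\gamma_{56}g^{56}+\gamma_{16}g^{16}.
\end{equation}
The coordinate~$t_k$ shows that~$\gamma_{ij}g^{ij}_kN/D_k$ is an integer. No prime in~$P_k$ divides~$N/D_k$, and hence
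\begin{equation}\label{eq:local}
\gamma_{ij}\,g^{ij}_k\text{ is $p$-integral for all~$k\in K$ and~$p\in P_k$.}
\end{equation}

We claim that~$\gamma_{23}$ and~$\gamma_{34}$ are integers. Let~$p$ be any prime, say~$p\in P_k$. If~$k\in\{1,5,6\}$, then~$p$ divides neither~$g^{23}_k$ nor~$g^{34}_k$, so both numbers are $p$-integral by~\eqref{eq:local}. Now let~$k=3$. The third entries of~$g^{12},g^{45},g^{56},g^{16}$ are~$1,1,q+1,2$, and~$p$ divides none of them. So~$\gamma_{12},\gamma_{45},\gamma_{56},\gamma_{16}$ are $p$-integral by~\eqref{eq:local}. The fourth and the second coordinate of~\eqref{eq:sum} read
\begin{align*}
\gamma_{23}&=6m-q\gamma_{12}-\gamma_{56}-(q+2)\gamma_{16},\\
\gamma_{34}&=6mq-(q+1)\gamma_{45}-b\gamma_{56}-(q-2)\gamma_{16}.
\end{align*}
So~$\gamma_{23}$ and~$\gamma_{34}$ are $p$-integral in this case too, which proves the claim.

The linear form~$qx_1-qx_3+x_4$ has value~$1$ at~$y$. Its values at~$g^{12},g^{45},g^{56},g^{16}$ are~$0,0,1-q,2-q$, none of which is positive. By~\eqref{eq:sum}, the integers~$\gamma_{23}$ and~$\gamma_{34}$ are therefore not both zero. The sixth coordinate of~\eqref{eq:sum} now gives
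\[
18m\geq(q+5)\gamma_{23}+(q+3)\gamma_{34}\geq q+3.
\]
Finally, $\kd(W)\leq6(q+3)^{11}$ and~$18\cdot6^{1/11}<22$, so~$m>\kd(W)^{1/11}/22$. Since~$\kd(W)\geq N$, the imbalance tends to infinity with~$q$.
\end{proof}

\noindent Already for~$q=38$ the proof gives~$m\geq41/18$, so this choice refutes Conjecture~\ref{conj}.

\subsection{The version with arbitrary signs}

\begin{theorem}\label{thm:lattice}
Let~$z$ be an integer vector in a rational subspace~$W$. Then~$\kd(W)z$ is an integer linear combination of circuits conforming to~$z$.
\end{theorem}

We treat one prime at a time.

\begin{lemma}\label{lem:padic}
Let~$p$ be a prime and let~$V\subseteq\R^n$ be a subspace. Let~$R$ be a finite set of rational vectors that spans~$V$ and generates the cone~$V\cap\R^n_{\geq0}$. Suppose that every non-zero entry of a vector in~$R$ has valuation at most~$0$. Then every integer vector~$y\in V$ is a linear combination of~$R$ with $p$-integral coefficients.
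\end{lemma}

\begin{proof}
We use induction on~$\dim V$, the case~$\dim V=0$ being trivial. We may assume that~$R$ consists of non-zero vectors on extreme rays of the cone. Choose~$g\in R$ and a coordinate~$j$ for which~$\nu_p(g_j)$ is as small as possible. Let~$\pi$ be the projection to the coordinates in which~$g$ vanishes.

If~$x\in V$ and~$\pi(x)=0$, then~$g\pm\varepsilon x$ lie in the cone for small~$\varepsilon>0$. As~$g$ is extreme, $x$ is a multiple of~$g$. Thus~$\dim\pi(V)=\dim V-1$. If~$x\in V$ and~$\pi(x)\geq0$, then~$x+\lambda g\geq0$ for large~$\lambda$. Thus~$\pi(R)$ generates the cone of non-negative vectors in~$\pi(V)$, and it also spans~$\pi(V)$.

By induction, $\pi(y)=\sum_{r\in R}c_r\pi(r)$ with $p$-integral~$c_r$. Hence~$y=\alpha g+\sum_{r\in R}c_rr$, where
\[
\alpha=\frac{y_j}{g_j}-\sum_{r\in R}c_r\frac{r_j}{g_j}.
\]
We have~$\nu_p(g_j)\leq0\leq\nu_p(y_j)$, and~$\nu_p(g_j)\leq\nu_p(r_j)$ for all~$r\in R$. So~$\alpha$ is $p$-integral.
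\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
We assume that all entries of~$z$ are positive. Let~$\Lambda$ be the group generated by the non-negative circuits~$g$, and let~$R$ be the set of the vectors~$g/\kd$. By Theorem~\ref{thm:real}, $R$ generates the cone~$W\cap\R^n_{\geq0}$. This cone spans~$W$ because it contains~$z$. The non-zero entries of the vectors in~$R$ are reciprocals of integers, so Lemma~\ref{lem:padic} applies for every prime~$p$. It yields an integer~$m$ not divisible by~$p$ with~$m\kd z\in\Lambda$. The integers~$m$ with~$m\kd z\in\Lambda$ form an ideal of~$\Z$, which must therefore be~$\Z$ itself.
\end{proof}

\noindent It follows that Theorem~\ref{thm:lower} describes the only possible kind of failure: for each vector, just finitely many multiples of~$\kd$ are excluded.

\begin{corollary}
Every integer vector~$z\in W$ decomposes with denominator~$m\kd(W)$ for all sufficiently large integers~$m$.
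\end{corollary}

\begin{proof}
Let~$g^1,\dots,g^r$ be all circuits conforming to~$z$. For small rational~$\varepsilon>0$ the vector~$z-\varepsilon\sum_jg^j$ conforms to~$z$. Applying Theorem~\ref{thm:upper} to an integral multiple of it, we obtain~$\alpha z=\sum_j\alpha_jg^j$ with positive integers~$\alpha,\alpha_1,\dots,\alpha_r$. By Theorem~\ref{thm:lattice}, we have~$\kd z=\sum_j\beta_jg^j$ with integers~$\beta_j$. Write~$m=s\alpha+t$ with~$0\leq t<\alpha$. Then~$m\kd z=\sum_j(s\kd\alpha_j+t\beta_j)g^j$, and all coefficients are non-negative once~$s$ is large.
\end{proof}

\section{An Application: Circuit Walks for $k$-Regular Matrices}\label{sec:app}

Circuit walks generalise walks along the edges of a polyhedron. The sign-compatible ones are those in which every coordinate changes monotonically; see~\cite{BGKLS} for their complexity. Theorem~\ref{thm:real} provides such a walk between any two points, but gives no control over the denominators along the way. We obtain this control for the following generalisation of totally unimodular matrices.

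\begin{definition}[\cite{AK}]
An integer matrix is \emph{$k$-regular} if the inverse of each of its non-singular square submatrices is $1/k$-integral.
\end{definition}

\begin{definition}
Let~$Q:=\{x\geq0:Ax=b\}$. A \emph{sign-compatible circuit walk} of \emph{length}~$\ell$ in~$Q$ is a sequence~$x^0,\dots,x^\ell$ of points of~$Q$ such that every difference~$x^j-x^{j-1}$ is an elementary vector of~$\ker A$ conforming to~$x^\ell-x^0$.
\end{definition}

\begin{corollary}\label{cor:walk}
Let~$A$ be $k$-regular with~$d:=\dim\ker A\geq1$, and let~$b$ be integral. Any two integer points of~$Q=\{x\geq0:Ax=b\}$ are joined by a sign-compatible circuit walk of length at most~$d$ whose points are $1/k^{\lceil\log_2d\rceil}$-integral. The same holds for any two vertices of~$Q$, with the exponent increased by one. In both cases the walk can be found in polynomial time.
\end{corollary}

\begin{proof}
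Let~$g$ be a circuit of~$\ker A$ and let~$j\in\supp g$. The columns of~$A$ indexed by~$\supp g\setminus\{j\}$ are linearly independent. So the corresponding entries of~$g/g_j$ solve a system with a non-singular submatrix of~$A$ and an integral right-hand side. Hence~$g/g_j$ is $1/k$-integral. Since the entries of~$g$ have greatest common divisor~$1$, it follows that~$g_j$ divides~$k$. Thus~$\kd(\ker A)$ divides~$k$. By the same argument, the vertices of~$Q$ are $1/k$-integral.

For distinct integer points~$x,x'\in Q$, decompose~$x'-x$ by Theorem~\ref{thm:upper} and add the summands to~$x$ one at a time. Every point obtained lies coordinatewise between~$x$ and~$x'$, and hence in~$Q$. For vertices~$x$ and~$x'$, decompose~$k(x'-x)$ instead and divide the summands by~$k$.
\end{proof}

\noindent In particular, every integer vector in the kernel of a $2$-regular matrix decomposes with a denominator that is a power of two and less than~$2d$. For incidence matrices of bidirected graphs, Theorem~\ref{thm:signed} lowers this to~$2$. Doing so for all $2$-regular matrices would require the open case~$\kd=2$ of Conjecture~\ref{conj}.

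\begin{thebibliography}{9}

\bibitem{AK} G.~Appa and B.~Kotnyek, \emph{Rational and integral $k$-regular matrices}, Discrete Math. \textbf{275} (2004), 1--15.

\bibitem{BGKLS} S.~Borgwardt, W.~Grewe, S.~Kafer, J.~Lee and L.~Sanit\`a, \emph{On the hardness of short and sign-compatible circuit walks}, arXiv:2402.01066.

\bibitem{CWZ} B.~Chen, J.~Wang and T.~Zaslavsky, \emph{Resolution of indecomposable integral flows on signed graphs}, Discrete Math. \textbf{340} (2017); arXiv:1701.04494.

\bibitem{ENV} F.~Ekbatani, B.~Natura and L.~A.~V\'egh, \emph{Circuit imbalance measures and linear programming}, Surveys in Combinatorics 2022, Cambridge University Press, 2022. Numbering as in arXiv:2108.03616.

\bibitem{Ful} D.~R.~Fulkerson, \emph{Networks, frames, blocking systems}, Mathematics of the Decision Sciences, Part~1, American Mathematical Society, 1968.

\bibitem{Lee} J.~Lee, \emph{Subspaces with well-scaled frames}, Linear Algebra Appl. \textbf{114/115} (1989), 21--56.

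\bibitem{Roc} R.~T.~Rockafellar, \emph{The elementary vectors of a subspace of $R^N$}, Combinatorial Mathematics and its Applications, University of North Carolina Press, 1969, 104--127.

\bibitem{Sch} A.~Schrijver, \emph{Theory of linear and integer programming}, Wiley, 1986.

\end{thebibliography}

\end{document}
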